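\documentclass[a4paper,11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Qb}{\overline{\bQ}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cD}{\mathscr D}
\newcommand{\cI}{\mathscr I}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cW}{\mathscr W}
\newcommand{\caO}{\mathcal O}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
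\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{The Neukirch--Uchida theorem for sparse sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a set of primes of a number field $K$, and suppose that $\sum p^{-s}$, taken over the residue characteristics of $S$, diverges for all $s<1$. We show that every isomorphism from $G_{K,S}$ to a group $G_{K',S'}$ comes from a unique isomorphism of fields. The set $S$ may have density zero and may consist of primes of degree $>1$. No rational prime has to be invertible on $\Spec\caO_{K,S}$, and nothing is assumed about $(K',S')$. The same holds if the series diverges at one point inside a common zero-free half-plane of the Dedekind zeta functions, and also for a class of sets of arbitrarily slow growth. A large sieve inequality takes the place of density arguments. It first gives a local correspondence at the boundary, and then a parity law from which the field isomorphism is read off.
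\end{abstract}

\section{Introduction}

By the theorem of Neukirch and Uchida \cite{Ne}, \cite{Uc}, isomorphisms between absolute Galois groups of number fields are induced by isomorphisms of fields. We prove the corresponding statement for the Galois groups $G_{K,S}$ with restricted ramification (cf.\ \cite{NSW} 12.3.4), for sets $S$ that are too sparse to be seen by the Dirichlet density.

Ivanov (\cite{Iv1} Theorem 1.1) showed that $G_{K_1,S_1}\cong G_{K_2,S_2}$ implies $K_1\cong K_2$ when $K_1$ is totally imaginary and Galois over $\bQ$, both sets are $2$-stable and satisfy his condition $(\dagger)_p$ for almost all $p$, and certain odd rational primes are invertible on the two curves. Shimizu \cite{Sh1} weakened the Galois and stability assumptions, and in \cite{Sh2} he proved that the isomorphism itself comes from the fields. The main theorem of \cite{Sh2} requires two invertible rational primes on each side. For one $i$, it also requires that the invertible rational primes splitting completely in $L$ have positive upper density for every finite Galois subextension $L$ of $K_{i,S_i}/K_i$, and it imposes an Iwasawa-theoretic condition on the other set. Variants in which almost all primes may ramify are treated in \cite{KS}.

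Our only hypothesis concerns the rational primes below one of the two sets. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of all Dedekind zeta functions. For a set $\cP$ of rational primes put
\[ e(\cP)=\limsup_{X\to\infty}\frac{\log|\cP\cap[1,X]|}{\log X}. \]
For infinite $\cP$ this is the abscissa of convergence of $\sum_{p\in\cP}p^{-s}$. Let $\nu(\cP)$ be the infimum, over all finite Galois extensions $M/\bQ$, of the proportion of elements of $\Gal(M/\bQ)$ that are Frobenius elements at infinitely many $p\in\cP$.

\begin{Def}
A set $S$ of primes of a number field is \textbf{wide} if the set $\cP$ of residue characteristics of its finite primes satisfies at least one of the conditions
\[ \text{(A)}\quad e(\cP)=1,\qquad\quad \text{(B)}\quad e(\cP)>\Theta,\qquad\quad \text{(C)}\quad \nu(\cP)>0. \]
\end{Def}

Call a Galois subextension $\Omega/K$ of $K_S/K$ \emph{$S$-closed} if $\Omega$ has no proper abelian extension inside $K_S$. Examples are $K_S$ and its maximal prosolvable subextension.

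\begin{thm}\label{main}
For $i=1,2$, let $K_i$ be a number field, $S_i$ a set of primes of $K_i$, and $\Omega_i/K_i$ an $S_i$-closed extension. Assume that $S_1$ is wide. Then for every isomorphism of profinite groups
\[ \sigma\colon\Gal(\Omega_1/K_1)\xrightarrow{\ \sim\ }\Gal(\Omega_2/K_2) \]
there is a unique field isomorphism $\tau\colon\Omega_2\to\Omega_1$ such that $\sigma(g)=\tau^{-1}g\tau$ for all $g$. It maps $K_2$ onto $K_1$ and, complex primes apart, $S_2$ onto $S_1$.
\end{thm}

Wideness is unaffected by finite extensions of the base field, so the theorem also applies to open subgroups.

\begin{cor}
If $S$ is wide, every isomorphism between open subgroups of $G_{K,S}$ is conjugation by a unique automorphism of the field $K_S$.
\end{cor}

\begin{rems}\mbox{}
\begin{itemize}
\item[1)] Condition (A) holds if $\sum_{p\in\cP}1/p=\infty$, and hence in all the cases treated in \cite{Iv1}, \cite{Sh1}, \cite{Sh2}. It also holds for the set of inert primes of a quadratic field, and whenever $|\cP\cap[1,X]|\geq X/(\log X)^c$ for some $c$ and arbitrarily large $X$.
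\item[2)] Under the generalized Riemann hypothesis, (B) reads $e(\cP)>\frac12$. A recent preprint of Liu (\cite{Li} Theorem 17.1), extending \cite{Op} to all number fields, gives $\Theta<1$ unconditionally. With that result there is an absolute $\theta<1$ such that $|\cP\cap[1,X]|\geq X^\theta$ for arbitrarily large $X$ suffices. Our proofs use neither statement.
\item[3)] Condition (C) holds if $\cP$ meets every Chebotarev set infinitely often. There are only countably many Chebotarev sets, so such $\cP$ can grow as slowly as one likes.
\item[4)] We do not know whether the theorem holds for every infinite $S_1$. Some hypothesis is needed, since $G_{\bQ,\emptyset}=G_{\bQ(i),\emptyset}=1$.
\end{itemize}
\end{rems}

The first part of the proof is a local correspondence at the boundary. It rests on Neukirch's Brauer group argument and on Ivanov's observation (\cite{Iv1}, \cite{Iv2}) that the obstruction groups only have to vanish in a limit. We prove this vanishing by showing that a surviving class would produce many characters that omit a value on $S$, which the large sieve forbids. Two further devices are taken from \cite{Iv3}, where all local extensions are realized for sets containing an almost Chebotarev set. One is to enlarge residue fields so that they contain roots of unity, and the other is to treat primes of higher degree by fixing their Frobenius element.

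In the second part we compare the two fields through quadratic characters with prescribed ramification. The use of auxiliary abelian extensions for this purpose goes back to Uchida; see also \cite{Sm}. A prime of a number field $E$ determines a Frobenius cycle in $\Hom(E,\Qb)$. We show that any intersection of frequently occurring cycles has the same parity on both sides of $\sigma$, and this forces a Galois-equivariant bijection between the sets of embeddings.

\subsection*{Notation}

Number fields are subfields of $\Qb$, and $G_E=\Gal(\Qb/E)$. We write $K_S$ for the maximal extension of $K$ unramified outside $S$ (real primes outside $S$ stay real), $G_{K,S}$ for its Galois group, and $S(L)$ for the set of primes of $L$ above $S$. A prime is \emph{odd} if it is finite of odd residue characteristic. The absolute norm is $\fN$. Subgroups of profinite groups are closed, and generation is meant topologically.

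Primes of $\Qb$ are denoted by $\fP,\fQ$, with decomposition and inertia groups $\cD_\fP\supseteq\cI_\fP$ in $G_\bQ$. For a number field $E$ let $Y(E)=\Hom(E,\Qb)=G_\bQ/G_E$, and let $1\in Y(E)$ be the inclusion. The \emph{cycles} of a prime $\fp\mid p$ of $E$ are the sets
\[ O(\fp,\fP)=\{\iota\in Y(E):\iota^{-1}\fP=\fp\},\qquad \fP\mid p. \]
The set $O(\fp,\fP)$ is a $\cD_\fP$-orbit of size $[E_\fp:\bQ_p]$, and $gO(\fp,\fP)=O(\fp,g\fP)$.

\subsection*{An outline of the paper}

Section \ref{s2} contains the analytic input and ends with a Grunwald--Wang theorem for wide sets. Section \ref{s3} establishes the local correspondence and shows that $S_2$ is automatically wide. Section \ref{s4} proves the parity law and Theorem \ref{main}.

\section{Wide sets}\label{s2}

\subsection{A sieve lemma}\label{conv}

Let $Z(\cP)\subseteq G_\bQ$ be the closed set of elements whose image in each finite quotient is a Frobenius element at infinitely many $p\in\cP$. Its Haar measure is $\nu(\cP)$, and $Z(\cP\cup\cP')=Z(\cP)\cup Z(\cP')$. Also $e(\cP\cup\cP')=\max(e(\cP),e(\cP'))$. So if a wide set is divided into finitely many parts, one part is wide.

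To treat the three cases together, we attach the following terminology to a wide set with residue characteristics $\cP$.

\emph{Cases (A) and (B).} Let $X$ run through an unbounded set of reals along which $m=|\cP\cap(X^{1/2},X]|$ satisfies $m=X^{1-o(1)}$ in case (A), or $m\geq X^\theta$ with a fixed $\theta>\Theta$ in case (B). Objects not called \emph{fixed} may depend on $X$, and assertions are made for large $X$. Implied constants depend neither on $X$ nor on the index of a member of a family.
\begin{itemize}
\item A number field is \emph{moderate} if its degree is $O(1)$ and the product of the rational primes ramified in it is $X^{O(1)}$. Its discriminant and class number are then $X^{O(1)}$.
\item \emph{Many} means $\gg m$.
\item A set of primes of a number field is \emph{big} if it has many elements, and their residue characteristics are distinct and lie in $(X^{1/2},X]$.
\end{itemize}

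\emph{Case (C).} There is no parameter. Every number field is moderate, $O(1)$ means finite, and many means infinitely many. A set of odd primes is big if its residue characteristics are distinct and form a set with $\nu>0$.

In all cases, composita and Galois closures of moderate fields are moderate. A homomorphism from $G_E$ to a finite group is moderate if the field it cuts out is. If a big set is divided into $O(1)$ parts, one part is big. Only $O(1)$ members of a big set have a residue characteristic that ramifies in a given moderate field or lies in a fixed finite set, and we discard such members without comment.

The proof of the next lemma is the Hal\'asz--Montgomery form of the large sieve, combined with the classical device of raising a sum over primes to a power.

\begin{lm}\label{sieve}
Let $F$ be moderate, $P$ a big set of primes of $F$ of degree one, and $C$ a fixed finite abelian group. Let $\xi_j\colon G_F\to C$ be many moderate homomorphisms such that, for each character $\lambda\neq1$ of $C$, the characters $\lambda\xi_j$ are pairwise distinct. Then there is a $j$ such that for every $\gamma\in C$ the set $\{\fp\in P:\xi_j(\Frob_\fp)=\gamma\}$ is big.
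\end{lm}

\begin{proof}
In case (C), define $Z_P\subseteq G_F$ from $P$ in the same way as $Z(\cP)$ from $\cP$. Since the primes have degree one, the set $Z$ of their residue characteristics is the union of the finitely many $G_\bQ$-conjugates of $Z_P$. So $P$ is big exactly when $Z_P$ has positive measure. By Bessel's inequality $\int_{Z_P}\lambda\xi_j\to0$ for $\lambda\neq1$. Hence for some $j$ every fibre of $\xi_j$ meets $Z_P$ in positive measure. The fibres are open, so this is the assertion.

In the other cases put $\eta=1/(4|C|)$ and fix $\lambda\neq1$. View the $\lambda\xi_j$ as primitive ray class characters. Their conductors have norm $X^{O(1)}$. Let $\Xi$ be the set of those $\xi$ among them with $|\sum_{\fp\in P}\xi(\fp)|\geq\eta|P|$, and let $R=|\Xi|$. It suffices to show $R=o(m)$. For then some $j$ avoids $\Xi$ for every $\lambda$, and by orthogonality $\xi_j$ takes each value on at least $3|P|/(4|C|)-O(1)$ primes of $P$.

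\emph{Case (A).} For a fixed integer $b\geq1$ and $\xi\neq\xi'$ in $\Xi$ we have
\[ \sum_\fa\xi(\fa)\overline{\xi'(\fa)}\exp(-\fN\fa/X^b)\ll X^{c+b/2}, \]
with $c$ independent of $b$. This follows from Mellin inversion and the convexity bound on $\operatorname{Re}s=\frac12$ (\cite{IK} Chapter 5); the missing Euler factors contribute $X^{O(1)}$. For $\xi=\xi'$ the sum is at most $X^{b+o(1)}$, by the divisor bound.

Fix $b>2c$ and write $(\sum_{\fp\in P}\xi(\fp))^b=\sum_{\fN\fa\leq X^b}r(\fa)\xi(\fa)$, so that $\sum r(\fa)^2\leq b!\,|P|^b$. For suitable $u_\xi$ of modulus one, the Cauchy--Schwarz inequality gives
\[ R^2(\eta|P|)^{2b}\leq\Big|\sum_\fa r(\fa)\sum_{\xi\in\Xi}u_\xi\xi(\fa)\Big|^2\ll|P|^b\big(RX^{b+o(1)}+R^2X^{c+b/2}\big). \]
As $|P|=X^{1-o(1)}$, the last term is negligible, and $R\leq X^{o(1)}$.

\emph{Case (B).} Fix $\Theta<\theta'<\theta$. A nontrivial Hecke $L$-function of finite order has no zeros in $\operatorname{Re}s>\Theta$, because these would be zeros of a Dedekind zeta function. So for a nontrivial moderate character, $L'/L\ll\log(X(2+|s|))$ on $\operatorname{Re}s=\theta'$ (\cite{IK} Proposition 5.7). Therefore
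\[ \sum_\fa\Lambda(\fa)\xi(\fa)\overline{\xi'(\fa)}\exp(-\fN\fa/X) \]
is $\ll X^{\theta'}\log X$ for $\xi\neq\xi'$, and it is $\ll X$ for $\xi=\xi'$. The same use of Cauchy--Schwarz with $b=1$ gives $R^2|P|\ll RX+R^2X^{\theta'}\log X$. Thus $R\ll X/m$, which is $o(m)$ since $\theta>\frac12$.
\end{proof}

The characters to which we apply this come from the pigeonhole principle.

\begin{lm}\label{supply}
Fix $n\geq2$ and a finitely generated subgroup $H\subseteq G_\bQ$. Let $E$ be moderate and $P$ a big set of primes of $E$ with norms $\equiv1\bmod n$. Then there are many pairwise disjoint nonempty sets $R_j\subseteq P$ of size $O(1)$ and characters $\chi_j\colon G_E\to\bZ/n$ such that
\begin{itemize}
\item[(i)] $\chi_j$ is surjective on each inertia group above $R_j$ and unramified at all other primes,
\item[(ii)] $\chi_j$ vanishes on $G_E\cap gHg^{-1}$ for all $g\in G_\bQ$.
\end{itemize}
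If $E$ is fixed and $P$ is any infinite set of primes with norms $\equiv1\bmod n$, there are infinitely many such pairs $(R_j,\chi_j)$.
\end{lm}

\begin{proof}
The groups in (ii) fall into at most $[E:\bQ]$ conjugacy classes in $G_E$ and have $O(1)$ generators each. Consider the characters that satisfy (ii) and are unramified outside $P$. Their restrictions to the local unit groups at $P$ form a subgroup $J\subseteq\bigoplus_P\bZ/n$. The exact sequences
\[ \caO_E^\times\to(\caO_E/\fm)^\times\to\Cl_\fm(E)\to\Cl(E)\to0 \]
show that $J$ has index at most $n^{O(1)}|\Cl(E)|$.

In cases (A) and (B), choose a fixed $b$ such that $\binom{\lfloor|P|/2\rfloor}{b}$ exceeds this index. Any half of $P$ then contains two different $b$-element sets whose indicator vectors are congruent modulo $J$. Their difference has entries $0,\pm1$ and gives a pair $(R_j,\chi_j)$ with $|R_j|\leq2b$. Remove $R_j$ and repeat until half of $P$ is used. For infinite $P$ the same argument works with $b=1$ and never stops.
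\end{proof}

For a set $S$ of primes of $K$ and a finitely generated $H\subseteq G_K$, let $\cL(S,H)$ be the compositum of all finite solvable Galois extensions of $K$ that are unramified outside $S$ and fixed pointwise by $H$. It is contained in every $S$-closed extension. In the situation of Lemma \ref{supply} we have:
\begin{equation}\label{inL}
\parbox{0.85\textwidth}{if $E\subseteq\cL(S,H)$ and all primes of $KE$ above $P$ lie above $S$, then the field $E_j$ cut out by $\chi_j$ lies in $\cL(S,H)$.}
\end{equation}
Indeed, by (ii) every $G_K$-conjugate of $H$ fixes $KE_j$, so $H$ fixes its Galois closure over $K$. This closure is solvable and unramified outside $S$.

\subsection{Primes of higher degree}

Lemma \ref{sieve} is false for primes of higher degree. We get around this with the transfer map.

Let $N/\bQ$ be a finite Galois extension containing $E$, let $y\in\Gal(N/\bQ)$ have fixed field $F$, and let $O\subseteq Y(E)$ be a $\langle y\rangle$-orbit. For a homomorphism $\chi$ from $G_E$ to a finite abelian group $C$ and $\iota\in Y(E)$, let $\chi^\iota\colon G_{\iota E}\to C$ be its transport along $\iota$. Let $\chi^O\colon G_F\to C$ be the composite of the transfer $G_F\to G_{F\cdot\iota E}^{\rm ab}$ with $\chi^\iota$, for any $\iota\in O$. The definition of the transfer gives
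\begin{align}
\chi^O(t)&=\sum_{\iota\in O}\chi^\iota(t)\qquad(t\in G_N),\label{tr1}\\
\chi^O(\Frob_{\fP\cap F})&=\chi(\Frob_\fp).\label{tr2}
\end{align}
In \eqref{tr2} we assume that $N$ and $\chi$ are unramified above the residue characteristic of $\fp$, that $\fP$ has Frobenius element $y$, and that $O=O(\fp,\fP)$. The prime $\fP\cap F$ then has degree one.

\begin{Def}
Two primes $\fP,\fQ$ are \textbf{transversal over $E$} if the cycles $\cD_\fP\cdot1$ and $\cD_\fQ\cdot1$ in $Y(E)$ meet only in $1$. For a subgroup $A\subseteq G_E$, two sets $P,P'$ of primes of $E$ are \textbf{$A$-transversal} if for all $\fP$ above $P$ and $\fQ$ above $P'$ there is an $h\in A$ such that $\fP$ and $h\fQ$ are transversal over $E$.
\end{Def}

If $\fP$ has local degree one in $E'/E$, its cycle in $Y(E')$ injects into $Y(E)$. In that case transversality over $E$ implies transversality over $E'$.

\begin{lm}\label{rel}
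Let $E\subseteq E'$ be moderate fields and $P,P'$ big $G_{E'}$-transversal sets of primes of $E$, with $P$ completely split in $E'$. Fix a finite abelian group $C$ and a finite set $T$ of rational primes. Suppose given many pairwise disjoint sets $R_j\subseteq P'$ of size $O(1)$ and homomorphisms $\psi_j\colon G_{E'}\to C$ such that
\begin{itemize}
\item[(i)] $\psi_j$ is unramified at all finite primes not above $T$ or $R_j$,
\item[(ii)] the images of the inertia groups above $R_j$ generate $C$.
\end{itemize}
Then some $\psi_j$ takes every value of $C$ on the Frobenius elements of a big set of primes of $E'$ above $P$.
\end{lm}

\begin{proof}
Let $N$ be the Galois closure of $E'/\bQ$. We may assume that the residue characteristics of $P$ and of the $R_j$ are outside $T$ and unramified in $N$. Choose a prime of $\Qb$ above each member of $P$. After shrinking $P$, these all have the same Frobenius element $y\in\Gal(N/\bQ)$. Let $\fP$ be one of them, and put $O=\langle y\rangle\cdot1\subseteq Y(E')$ and $\xi_j=\psi_j^O$. The $\xi_j$ are moderate by \eqref{tr1}.

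Let $\lambda\neq1$ be a character of $C$. By (ii) there are $\fQ$ above $R_j$ and $t\in\cI_\fQ$ with $\lambda\psi_j(t)\neq1$. After conjugating by an element of $G_{E'}$, the primes $\fP$ and $\fQ$ are transversal over $E$. Since $O$ injects into $Y(E)$, for $\iota\in O\sm\{1\}$ the prime $\iota^{-1}\fQ$ is not above $\fQ\cap E$, and hence not above $P'$. So \eqref{tr1} gives $\lambda\xi_j(t)=\lambda\psi_j(t)\neq1$, while $\xi_{j'}(t)=0$ for $j'\neq j$. Now apply Lemma \ref{sieve} and \eqref{tr2}.
\end{proof}

For the rest of this section $S$ is a wide set of primes of $K$. The next lemma provides a first transversal pair. If the primes of degree one in $S$ form a wide set, one can take $k=K$ and $A=1$.

\begin{lm}\label{base}
Let $H\subseteq G_K$ be finitely generated and $M/\bQ$ a finite Galois extension containing $K$. There are a number field $k\subseteq\cL(S,H)$, a wide set $P_0$ of primes of $k$ and a finitely generated subgroup $A\subseteq G_{kM}$, such that $P_0$ is $A$-transversal to itself and all primes of $Kk$ above $P_0$ lie above $S$.
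\end{lm}

\begin{proof}
Choose a wide subset $Q\subseteq S$ whose residue characteristics are distinct, odd and unramified in $M$, and whose members all have the same family of cycles in $Y(K)$. Identify two points of $Y(K)$ if they lie in the same cycles of this family. The quotient is $Y(K_0)$ for a subfield $K_0\subseteq K$. Let $Q_0$ be the set of primes of $K_0$ below $Q$. Each cycle of $\fp\in Q$ is the full preimage of its image in $Y(K_0)$, so $\fp$ is the only prime of $K$ above $\fp\cap K_0$.

The cycles of $Q_0$ separate the points of $Y(K_0)$, and by transitivity all points lie in equally many of them. So every $\iota\neq1$ lies in such a cycle that does not contain $1$.

Take $s$ with $2^s>[K:\bQ]$. We choose quadratic characters $\chi_1,\dots,\chi_s$ of $G_{K_0}$ that vanish on $H$ and are ramified exactly at pairwise disjoint nonempty subsets of $Q_0$, in such a way that a wide subset of $Q_0$ splits completely in the field $k$ they cut out. This can be done one character at a time. Indeed, if $\chi,\chi'$ are two new characters from Lemma \ref{supply}, each unramified prime is split by one of $\chi,\chi',\chi+\chi'$. Let $P_0$ consist of one prime of $k$ above each member of this wide subset. Then $k\subseteq\cL(S,H)$, and the primes of $Kk$ above $P_0$ lie above $Q$.

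Let $\fq_i$ be a ramified prime of $\chi_i$. For each cycle $O=O(\fq_i,\fQ)$ not containing $1$, choose $t\in\cI_\fQ$ outside the unique subgroup of index two. Then $t\in G_M$. The fibres of $Y(k)\to Y(K_0)$ are torsors under $\Gal(k/K_0)=\bF_2^s$. The element $t$ translates the fibres above $O$ by the $i$-th basis vector and fixes the other fibres pointwise. Let $A$ be generated by these elements, for all $i$ and $O$. Then $A\subseteq G_{kM}$, and $A$ is transitive on the fibre above every $\iota\neq1$.

Let $\fP,\fQ$ lie above $P_0$, and let $h\in A$. The cycles $\cD_\fP\cdot1$ and $\cD_{h\fQ}\cdot1=h\cD_\fQ\cdot1$ in $Y(k)$ have at most one point in each fibre. For a given $\iota\neq1$, the set of $h$ for which they meet above $\iota$ has measure at most $2^{-s}$ in $A$. There are fewer than $2^s$ such $\iota$, so for some $h$ the cycles meet only in $1$.
\end{proof}

\begin{prop}\label{aux}
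Let $H,M,P_0$ be as in Lemma \ref{base}, and use the terminology of Section \ref{conv} for $P_0$. There are a moderate field $E$ with $K\subseteq E\subseteq\cL(S,H)$ and big sets $P,P'\subseteq S(E)$ that split completely in $ME$ and are $G_{ME}$-transversal.
\end{prop}

\begin{proof}
We claim that for each fixed $n\geq1$ there are moderate fields $k\subseteq E_0\subseteq E_1\subseteq\cL(S,H)$, fixed by $A$, with $\Gal(E_1/E_0)=(\bZ/n)^2$ and the following property. Every element of this group is the Frobenius element of a big set of primes of $E_0$ that lie above $P_0$ and have local degree one over $k$.

For $n=1$ take $E_0=E_1=k$. For $n>1$ we use induction, and take $E_0$ to be the top field given by the claim for Euler's $\varphi(n)<n$. The Frobenius element $(0,0)$ gives a big set $Q$ of primes of $E_0$ of local degree one over $k$. The element $(1,0)$ gives a big set $Q'$ of primes whose norms are $\varphi(n)$-th powers, hence $\equiv1\bmod n$. Both sets lie above $P_0$, so $Q,Q'$ are $A$-transversal. Apply Lemma \ref{supply} to $Q'$ and the group generated by $H$ and $A$, and arrange the resulting characters in pairs $\psi_j\colon G_{E_0}\to(\bZ/n)^2$. By Lemma \ref{rel} and \eqref{inL}, one of these cuts out a suitable $E_1$. This proves the claim.

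Now take $n=[M:\bQ]$ and $E=KE_1$. Let $P$ and $P'$ be big sets of primes of $E$ above those given by the claim for $\gamma=(1,0)$ and $\gamma'=(0,1)$. For $\fP$ above $P$, the group $\cD_\fP\cap G_k$ fixes $E_0$ and acts on $ME=ME_1$ through a cyclic group. Its Frobenius generator restricts to $\gamma$ on $E_1$, and the $n$-th power of this generator fixes $M$. So an element of $\cD_\fP$ that fixes $E_1$ also fixes $ME$. The same holds for $P'$, which proves the splitting.

Given $\fP$ above $P$ and $\fQ$ above $P'$, choose $h\in A\subseteq G_{ME}$ with $\fP,h\fQ$ transversal over $k$. If $d\in\cD_\fP$ and $d'\in\cD_{h\fQ}$ agree on $E$, then both fix $k$. Their common restriction to $E_1$ lies in $\langle\gamma\rangle\cap\langle\gamma'\rangle=0$, and therefore $d$ fixes $E$.
\end{proof}

\subsection{A Grunwald--Wang theorem in the limit}

Fix a prime number $\ell$ and a finite set $T$ of primes of $K$ containing those above $\ell$ and $\infty$. For $L/K$ finite, let $V(L)\subseteq H^1(G_L,\mu_\ell)$ consist of the classes that vanish on all inertia groups outside $T$ and on all decomposition groups above $S\sm T$. These groups are finite (\cite{NSW} 8.3.20). They are preserved by $K$-conjugation and by corestriction.

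\begin{prop}\label{norms}
Let $L_0/K$ be finite and $H\subseteq G_K$ finitely generated. There is a finite Galois subextension $L/K$ of $\cL(S,H)$ such that $\cores\colon V(L_0L)\to V(L_0)$ is zero.
\end{prop}

\begin{proof}
Suppose not. The images decrease as $L$ grows, so some nonzero class lies in all of them. Represent it by a cocycle $a$, writing $\mu_\ell$ additively. Let $M/\bQ$ be finite Galois with $L_0(\mu_\ell)\subseteq M$ and $a|_{G_M}=0$. Enlarging $H$ shrinks $\cL(S,H)$, so we may assume that $H$ surjects onto $\Gal(M/K)$. Then $\cL(S,H)\cap M=K$.

Take $E,P,P'$ from Proposition \ref{aux} and put $B=L_0E$. Since $G_B$ surjects onto $\Gal(M/L_0)$, the cocycle $a|_{G_B}$ is not a coboundary. The norms of the primes in $P'$ are $\equiv1\bmod\ell$, so Lemma \ref{supply} gives many characters $\chi_j\colon G_E\to\bF_\ell$, ramified at sets $R_j\subseteq P'$. They cut out fields $E_j\subseteq\cL(S,H)$.

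The class of $a|_{G_B}$ is the corestriction of some $b_j\in V(L_0E_j)$. To see this, take a finite Galois $L/K$ with $E_j\subseteq L\subseteq\cL(S,H)$ and write $[a]=\cores b$ with $b\in V(L_0L)$. By the double coset formula, $[a|_{G_B}]$ is the corestriction from $L_0L$ to $B$ of a sum of conjugates of $b$.

Let $W_j=\mu_\ell\oplus\mu_\ell$ with the $G_B$-action $g(u,v)=(gu+\chi_j(g)gv,\,gv)$. The map $v\mapsto(0,v)$ is equivariant for $G_{L_0E_j}$. Push $b_j$ forward along it and corestrict to $B$. This gives a class in $H^1(G_B,W_j)$ that vanishes on the inertia groups outside $T$ and on the decomposition groups above $S\sm T$. Its second projection is $[a|_{G_B}]$, so it is represented by a cocycle $(z_j,a)$. The cocycle relation reads
\begin{equation}\label{cocycle}
z_j(gg')=z_j(g)+gz_j(g')+\chi_j(g)\,ga(g').
\end{equation}
In particular $\psi_j=(\chi_j,z_j)\colon G_{ME}\to\bF_\ell\oplus\mu_\ell$ is a homomorphism.

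On a subgroup of $G_{ME}$ where the class of $(z_j,a)$ vanishes, we have $z_j=\chi_j\cdot v$ for some $v\in\mu_\ell$. Hence $\psi_j$ is unramified outside $T$ and $R_j$. For the same reason, \emph{$\psi_j$ takes no value $(0,u)$ with $u\neq0$ on any decomposition group above $P$.}

Let $t\in G_{ME}$ be an inertia element above $R_j$ with $\chi_j(t)=1$. Applying \eqref{cocycle} to both sides of $gt=(gtg^{-1})g$ gives
\[ \psi_j(gtg^{-1})=\big(1,\ gz_j(t)-a(g)\big)\qquad(g\in G_B). \]
Since $a|_{G_B}$ is not a coboundary, this differs from $\psi_j(t)$ for some $g$. So the inertia groups above $R_j$ generate $\bF_\ell\oplus\mu_\ell$. By Lemma \ref{rel} with $E'=ME$, some $\psi_j$ takes every value above $P$. This is a contradiction.
\end{proof}

\begin{cor}\label{GW}
Let $L_0/K$ be finite, $H\subseteq G_K$ finitely generated, and $T$ any finite set of primes of $K$. For $\fp\in T(L_0)$ let $\psi_\fp\in H^1(L_{0,\fp},\bF_\ell)$ be given. Then there are a finite Galois subextension $L/K$ of $\cL(S,H)$ and a character $\psi\colon G_{L_0L}\to\bF_\ell$, unramified outside $S\cup T$, whose component at each prime above $\fp\in T(L_0)$ is the restriction of $\psi_\fp$.
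\end{cor}

\begin{proof}
Add the primes above $\ell$ and $\infty$ to $T$, with $\psi_\fp=0$ at the new primes. Take $L$ from Proposition \ref{norms} and put $L'=L_0L$. For a large enough finite $Q\subseteq S\sm T$, the group $V(L')$ consists of the classes in $H^1(G_{L',T\cup Q},\mu_\ell)$ that are locally trivial above $Q$. By the Poitou--Tate sequence (\cite{NSW} 8.6.10), the image of $H^1(G_{L',T\cup Q},\bF_\ell)$ in $\bigoplus_{\fq\in T(L')}H^1(L'_\fq,\bF_\ell)$ is therefore the annihilator of $V(L')$ under the sum of the local pairings. For $b\in V(L')$ we have
\[ \sum_{\fp\in T(L_0)}\sum_{\fq\mid\fp}\langle\psi_\fp|_{L'_\fq},b\rangle_\fq=\sum_{\fp\in T(L_0)}\langle\psi_\fp,\cores b\rangle_\fp=0.\qedhere \]
\end{proof}

\section{Local correspondence at the boundary}\label{s3}

\subsection{Local-global principles for finitely generated subgroups}

In this subsection and the next, $S$ is wide, $\Omega/K$ is $S$-closed and $G=\Gal(\Omega/K)$. For a prime $v$ of $\Omega$, let $D_v\supseteq I_v$ be its decomposition and inertia groups in $G$. Recall that absolute Galois groups of local fields of characteristic zero are prosolvable and finitely generated (\cite{NSW} 7.4.1). When we apply Corollary \ref{GW} to a finitely generated subgroup of $G$, we lift its generators to $G_K$.

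\begin{lm}\label{real}
Let $T\subseteq S$ be finite, and let $k_\fp/K_\fp$ be a finite Galois extension for each $\fp\in T$. Then some finite Galois subextension of $\Omega/K$ has completion exactly $k_\fp$ at every $\fp\in T$. In particular, $D_v$ is the full local Galois group for all $v\in S(\Omega)$.
\end{lm}

\begin{proof}
Let $L_0/K$ be a finite Galois subextension whose completions at $T$ are contained in the $k_\fp$. If one containment is strict, it contains a cyclic step of some prime degree $\ell$ starting at the completion of $L_0$. Prescribe a character for this step at one prime of $L_0$, and zero at the other primes in $T(L_0)$. Apply Corollary \ref{GW} with $H$ generated by one decomposition group for each $\fp\in T$, so that $T$ splits completely in $L$. The Galois closure over $K$ of the field cut out by $\psi$ lies in $\Omega$. Its completions are still contained in the $k_\fp$, and one of them has grown. Start with $L_0=K$ and repeat.
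\end{proof}

\begin{prop}\label{lg}
Let $H\subseteq G$ be finitely generated.
\begin{itemize}
\item[(i)] If $v_1,\dots,v_r\in S(\Omega)$ lie in different $H$-orbits, then $H^1(H,\bF_\ell)\to\bigoplus_iH^1(H\cap D_{v_i},\bF_\ell)$ is surjective for every prime $\ell$.
\item[(ii)] The map $H^2(H,\bF_2)\to\prod_{v\in S(\Omega)}H^2(H\cap D_v,\bF_2)$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
(i): Let characters of the groups $H\cap D_{v_i}$ be given. For a small enough open $U\supseteq H$, the $v_i$ lie in different $U$-orbits and the characters extend to $U\cap D_{v_i}$. Corollary \ref{GW} with $L_0=\Omega^U$ gives a character of $\Gal(\Omega/L_0L)\supseteq H$ with the required restrictions.

(ii): A class in the kernel is pulled back from a central extension $\widetilde\Delta\to\Delta$ of a finite group by $\bF_2$, along a homomorphism $U\to\Delta$ with $U\supseteq H$ open. Put $L_0=\Omega^U$. At every prime where $G_{L_0}\to\Delta$ is unramified, it has an unramified local lift to $\widetilde\Delta$.

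The remaining primes are finite in number and lie above $S$. The primes $v$ of $\Omega$ above them form a compact space. For each such $v$ the class vanishes on $U'\cap D_v$ for some open $U'$ with $H\subseteq U'\subseteq U$. It then vanishes on $U'\cap D_{v'}$ for all $v'$ in the open set $U'v$. So after shrinking $U$, the map $G_{L_0}\to\Delta$ lifts locally everywhere. By the Hasse principle for the Brauer group it has a global lift $\rho$.

Let $T$ be the finite set of primes of $K$ outside $S$ above which $\rho$ ramifies. At each prime above $T$, the lift $\rho$ differs from an unramified local lift by a character with values in $\bF_2$. By Corollary \ref{GW} we can twist $\rho|_{G_{L_0L}}$ into a lift that is unramified outside $S$. As $\Omega$ is $S$-closed, this lift factors through $\Gal(\Omega/L_0L)\supseteq H$. So the class is zero.
\end{proof}

\begin{cor}\label{disj}
For $v\neq v'$ in $S(\Omega)$ we have $D_v\cap D_{v'}=1$. Moreover, some open subgroup of $G$ has no element of order two.
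\end{cor}

\begin{proof}
If $g\in D_v\cap D_{v'}$ and $H=\langle g\rangle$, then by (i) the diagonal map $H^1(H,\bF_\ell)\to H^1(H,\bF_\ell)^2$ is surjective for all $\ell$. Hence $g=1$. By (ii), an element of order two lies in some $D_v$. Here $v$ is archimedean, because the other $D_v$ are torsion-free by Lemma \ref{real}. Such elements form finitely many conjugacy classes, and a small open normal subgroup avoids them.
\end{proof}

\subsection{Characterization of decomposition groups}

We use a standard consequence of local class field theory (cf.\ \cite{NSW} 7.1.8). Let $J$ be a subgroup of the absolute Galois group of a finite extension of $\bQ_p$. Then $H^2(J,\bF_2)\neq0$ if and only if $2^\infty$ does not divide the index of $J$. In that case $\dim H^1(J,\bF_2)$ equals $2$ for odd $p$ and is at least $3$ for $p=2$.

\begin{thm}\label{char}
Suppose that $H\subseteq G$ is isomorphic to the quotient of the absolute Galois group of a finite extension of $\bQ_p$, with $p$ odd, by a normal subgroup of odd order. Then $H\subseteq D_v$ for a unique $v\in S(\Omega)$, and $v$ is odd.
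\end{thm}

\begin{proof}
A kernel of odd order does not affect cohomology with $\bF_2$-coefficients, so the facts above apply to subgroups of $H$. The group $H$ is finitely generated and $H^2(H,\bF_2)\neq0$. By Proposition \ref{lg}(ii) there is a $v$ with $2^\infty\nmid(H:H\cap D_v)$.

Suppose $hv\neq v$ for some $h\in H$. Choose an open subgroup $H'\subseteq H$ containing $H\cap D_v$ but not $h$. Then $v$ and $hv$ lie in different $H'$-orbits. By Proposition \ref{lg}(i), the two-dimensional space $H^1(H',\bF_2)$ surjects onto
\[ H^1(H'\cap D_v,\bF_2)\oplus H^1(H'\cap D_{hv},\bF_2), \]
which has dimension four. This contradiction shows $H\subseteq D_v$.

The prime $v$ is unique by Corollary \ref{disj}, and it is finite because $H$ is infinite. It is odd because $H^2(H,\bF_2)\neq0$ and $\dim H^1(H,\bF_2)=2$.
\end{proof}

\subsection{The local correspondence}

From now on we are in the situation of Theorem \ref{main}.

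\begin{prop}\label{loccor}
The set $S_2$ is wide. There is a $\sigma$-equivariant bijection $\sigma_*$ from the odd primes in $S_1(\Omega_1)$ to the odd primes in $S_2(\Omega_2)$. It preserves residue characteristics and satisfies $\sigma(D_v)=D_{\sigma_*v}$ and $\sigma(I_v)=I_{\sigma_*v}$.
\end{prop}

\begin{proof}
Identify the two Galois groups via $\sigma$ and call them $G$. Let $U\subseteq G$ be open with fixed fields $L_1,L_2$, and let $R$ be a finite set of odd primes in $S_i(L_i)$. The inertia groups at $R$ generate a finite subgroup of the maximal abelian pro-$2$ quotient of $U$. Let $d_U(R)$ be its minimal number of generators. Then
\begin{equation}\label{rank}
|R|-[L_i:\bQ]\leq d_U(R)\leq|R|.
\end{equation}
The upper bound holds because each of these inertia groups is cyclic. The lower bound holds because $\Omega_i$ contains the ray class field of $L_i$ modulo $\prod_{\fp\in R}\fp$, and $\caO_{L_i}^\times$ is generated by at most $[L_i:\bQ]$ elements.

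\emph{Step 1: a map from almost all of $S_2$ to $S_1$.} Let $W$ be the set of odd primes in $S_2$ whose inertia groups in $G$ have infinite $2$-Sylow subgroups. By Corollary \ref{disj}, some open $U$ has no element of order two. For odd $w$ not above $W$, the group $U\cap I_w$ then has odd order. So $S_2\sm W$ is finite by \eqref{rank}.

Let $w\in W(\Omega_2)$. A $2$-Sylow subgroup of the full local Galois group at $w$ has the form $\bZ_2\rtimes\bZ_2$, where the second factor acts faithfully on the first, which is the inertia part. The first factor injects into $G$ and is its own centralizer, so the whole Sylow subgroup injects. Thus Theorem \ref{char} applies to $D_w$. It gives an equivariant map $\phi\colon W(\Omega_2)\to S_1(\Omega_1)$ with $D_w\subseteq D_{\phi w}$ and $\phi w$ odd.

A $2$-Sylow subgroup of $I_w$ has finite image in $D_w^{\rm ab}$, hence trivial image in $D_{\phi w}/I_{\phi w}\cong\widehat\bZ$. So it lies in $I_{\phi w}$. For finite $R\subseteq W(L_2)$ we therefore have $d_U(R)\leq d_U(\phi R)$, and \eqref{rank} gives
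\begin{equation}\label{fibres}
|R|-|\phi R|\leq[L_2:\bQ].
\end{equation}

\emph{Step 2: $S_1\sm\phi W$ is finite.} Otherwise Lemma \ref{supply} gives infinitely many quadratic characters of $G$ that vanish on all $I_{\phi w}$, hence on all $I_w$ with $w\in W(\Omega_2)$. They define infinitely many quadratic extensions of $K_2$ unramified outside the finite set $S_2\sm W$, which is impossible.

\emph{Step 3: residue characteristics.} Let $w_1,\dots,w_s\in W(\Omega_2)$ be such that the $\phi w_i$ lie above different primes of $K_1$ and none of the maps $D_{w_i}\to D_{\phi w_i}^{\rm ab}$ is surjective. Then each $D_{\phi w_i}$ has a quotient of prime order in which $D_{w_i}$ dies. By Lemma \ref{real} there is an open normal $U$ such that these quotients are the images of the $D_{\phi w_i}$ in $G/U$.

Let $R$ be the set of primes of $L_2$ above the $w_i\cap K_2$. Then $|R|=s(G:U)$ and $|\phi R|\leq s(G:U)/2$. By \eqref{fibres}, $s\leq2[K_2:\bQ]$.

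So above almost every prime of $S_1$ there is a $v=\phi w$ for which $D_w\to D_v^{\rm ab}$ is surjective. If $v\mid p$, then $D_v^{\rm ab}$, and hence $D_w$, has $\bZ_p^2$ as a quotient. This forces $w\mid p$. Thus almost all residue characteristics of $S_1$ occur in $S_2$, and $S_2$ is wide.

\emph{Step 4: the bijection.} Lemma \ref{real} and Theorem \ref{char} now apply on both sides. For odd $v\in S_1(\Omega_1)$ they give $D_v\subseteq D_w\subseteq D_{v'}$ with odd $w\in S_2(\Omega_2)$ and $v'\in S_1(\Omega_1)$. Corollary \ref{disj} shows $v=v'$, and we put $\sigma_*v=w$. By symmetry this is a bijection. The abelianized absolute Galois group of a $p$-adic field determines the size of the residue field. Applying this to all open subgroups of $D_v=D_w$ shows that the residue characteristics and the inertia groups agree.
\end{proof}

\section{Anabelian geometry of curves $\Spec\caO_{K,S}$ with $S$ wide}\label{s4}

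\subsection{The parity law}

We use the terminology of Section \ref{conv} for a wide set that will be chosen in Section \ref{final}. Let $E_1$ be a moderate field with $K_1\subseteq E_1\subseteq\Omega_1$, and let $E_2$ correspond to it under $\sigma$. By Proposition \ref{loccor}, $E_2$ is moderate too. Let $N$ be the Galois closure of $E_1E_2/\bQ$, and put $Y=Y(E_1)\sqcup Y(E_2)$.

\begin{Def}
The \textbf{double cycles} of an odd prime $\fp\in S_1(E_1)$ are the sets
\[ \omega(\fp,\fP)=O(\fp,\fP)\sqcup O(\sigma_*\fp,\fP)\subseteq Y. \]
A subset of $Y$ is \textbf{frequent} if it is a double cycle of every member of some big subset of $S_1(E_1)$.
\end{Def}

A character $\chi\colon\Gal(\Omega_1/E_1)\to\bF_2$ is also, via $\sigma$, a character of $\Gal(\Omega_2/E_2)$. So $\chi^\iota$ is defined for all $\iota\in Y$. Let $q$ be an odd rational prime unramified in $N$, let $\fQ\mid q$, and let $t\in\cI_\fQ$ lie outside the subgroup of index two. We use Proposition \ref{loccor} to compute $\chi^\iota(t)$. If $\chi$ is unramified above $q$, then $\chi^\iota(t)=0$ for all $\iota\in Y$. If $\chi$ ramifies at exactly one prime $\fq$ of $E_1$ above $q$, then
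\begin{equation}\label{indicator}
\chi^\iota(t)=1\iff\iota\in\omega(\fq,\fQ).
\end{equation}

\begin{prop}\label{parity}
If $\omega$ is frequent, then $|\omega\cap g\omega|$ is even for all $g\in G_\bQ$.
\end{prop}

\begin{proof}
Choose a big set $P$ and primes $\fP_\fp$ with $\omega=\omega(\fp,\fP_\fp)$ for $\fp\in P$. We may assume that all $\fP_\fp$ have the same Frobenius element $y\in\Gal(N/\bQ)$. Let $F$ be its fixed field. Then $\omega=O_1\sqcup O_2$ with $\langle y\rangle$-orbits $O_i\subseteq Y(E_i)$.

Lemma \ref{supply} gives many quadratic characters $\chi_j$ of $G_{E_1}$, ramified exactly at disjoint sets $R_j\subseteq P$. They factor through $\Gal(\Omega_1/E_1)$. Put
\[ \xi_j=\chi_j^{O_1}+\chi_j^{O_2}\colon G_F\to\bF_2. \]
These characters are moderate. For $\fp\in P\sm R_j$, the character $\chi_j$ splits $\fp$ if and only if it splits $\sigma_*\fp$. By \eqref{tr2}, $\xi_j$ therefore vanishes at the Frobenius element of $\fP_\fp\cap F$. So the conclusion of Lemma \ref{sieve} fails, and we must have $\xi_j=\xi_{j'}$ for some $j\neq j'$.

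Take $\fq\in R_j$ and $\fQ=g\fP_\fq$, so that $\omega(\fq,\fQ)=g\omega$. Let $t\in\cI_\fQ$ be as above. By \eqref{tr1} and \eqref{indicator} we have $\xi_j(t)\equiv|\omega\cap g\omega|\bmod2$, while $\xi_{j'}(t)=0$.
\end{proof}

\subsection{Multiple intersections}

\begin{prop}\label{multi}
If $\omega_0,\dots,\omega_r$ are frequent and $r=O(1)$, then $|\omega_0\cap\dots\cap\omega_r|$ is even.
\end{prop}

\begin{proof}
Let $P_i$ be a big set whose members have $\omega_i$ as a double cycle. Choose quadratic characters $\chi_1,\dots,\chi_r$ of $G_{E_1}$ such that
\begin{itemize}
\item $\chi_i$ is ramified exactly at a nonempty set $R_i\subseteq P_i$ of size $O(1)$,
\item no two of the $R_i$ share a residue characteristic,
\item a big subset of $P_0$ splits completely in the field $E_1'$ cut out by the $\chi_i$.
\end{itemize}
As in the proof of Lemma \ref{base}, this is done one character at a time, by taking one of $\chi,\chi',\chi+\chi'$ for two characters from Lemma \ref{supply}.

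Let $E_2'$ correspond to $E_1'$, and put $Y'=Y(E_1')\sqcup Y(E_2')$. The fibres of $Y'\to Y$ are torsors under $\bF_2^r$. A prime of $E_1'$ above a split member of $P_0$ has a double cycle that maps bijectively onto $\omega_0$. Hence some frequent $\omega'\subseteq Y'$ maps bijectively onto $\omega_0$.

By \eqref{indicator}, there is an inertia element $t_i$ that translates the fibres above $\omega_i$ by the $i$-th basis vector and fixes all other fibres pointwise. For $I\subseteq\{1,\dots,r\}$ put $t_I=\prod_{i\in I}t_i$. The point of $\omega'$ above $\iota\in\omega_0$ lies in $t_I\omega'$ exactly when $\iota\notin\omega_i$ for all $i\in I$. Therefore
\[ \sum_I|\omega'\cap t_I\omega'|=\sum_{\iota\in\omega_0}2^{|\{i\,:\,\iota\notin\omega_i\}|}\equiv|\omega_0\cap\dots\cap\omega_r|\pmod2. \]
Every term on the left is even, by Proposition \ref{parity} applied to $E_1'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{final}

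Let $L_1/K_1$ be a finite Galois subextension of $\Omega_1$, and let $L_2$ correspond to it. Apply Proposition \ref{aux} to $(K_1,S_1)$, with $H=1$ and $M$ the Galois closure of $L_1/\bQ$. This fixes the terminology and gives $E,P,P'$. Let $E_1\subseteq\Omega_1$ be the Galois closure of $L_1E$ over $K_1$, and define $E_2$ and $Y$ as above.

For an odd rational prime $p$, let $\cW_p$ be the family of all double cycles of the primes in $S_1(E_1)$ above $p$. After shrinking $P$ and $P'$, this family is constant on the residue characteristics of each of them. Pick a residue characteristic $p$ of $P$ and one, $q$, of $P'$. Let $\Sigma$ be the set of primes in $S_1(E_1)$ above $p$ or $q$, and put $\cW=\cW_p\cup\cW_q$. This is a $G_\bQ$-stable family of $O(1)$ frequent sets, and it covers $Y$.

\emph{The cycles of $\Sigma$ separate the points of $Y(E_1)$.} There are primes above $P$ and $P'$ that are transversal over $E$. They are also transversal over $L_1E$, since $P$ splits completely in $L_1E$. So the point $1\in Y(L_1E)$, and by translation every point, is the intersection of two cycles of primes below $\Sigma$. The same holds for each $K_1$-conjugate of $L_1E$. Two different points of $Y(E_1)$ differ on one of these conjugates, and the preimage of a cycle is a union of cycles. The assertion follows.

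In particular,
\begin{equation}\label{rigid}
\text{an automorphism $\alpha$ of $E_1$ that fixes every prime in $\Sigma$ is trivial,}
\end{equation}
because the points $1$ and $\alpha$ of $Y(E_1)$ lie in the same cycles of $\Sigma$.

\emph{Construction of $\tau$.} Consider the atoms of the Boolean algebra of subsets of $Y$ generated by $\cW$. By Proposition \ref{multi} and inclusion--exclusion, every atom has even cardinality. An atom contains at most one point of $Y(E_1)$, so if it contains one, it also contains a point of $Y(E_2)$. Hence $[E_1:\bQ]\leq[E_2:\bQ]$, that is, $[K_1:\bQ]\leq[K_2:\bQ]$. Since $S_2$ is wide, we may exchange the two sides, and the degrees are equal.

So every atom consists of one point of $Y(E_1)$ and one point of $Y(E_2)$. The atoms thus define a $G_\bQ$-equivariant bijection $Y(E_1)\to Y(E_2)$. By Galois theory it has the form $\iota\mapsto\iota\tau$ for a field isomorphism $\tau\colon E_2\to E_1$. For $\fp\in\Sigma$ it carries $O(\fp,\fP)$ onto $O(\sigma_*\fp,\fP)$, which means that $\sigma_*\fp=\tau^{-1}\fp$.

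For $g\in\Gal(E_1/K_1)$ and $\fp\in\Sigma$ we get
\[ \tau\sigma(g)\tau^{-1}\fp=\tau\sigma(g)\sigma_*\fp=\tau\sigma_*(g\fp)=g\fp. \]
By \eqref{rigid}, $\tau\sigma(g)\tau^{-1}=g$. Taking fixed fields, we see that $\tau K_2=K_1$ and $\tau L_2=L_1$.

Thus for every $L_1$ the finite set of isomorphisms $L_2\to L_1$ that induce $\sigma$ on $\Gal(L_1/K_1)$ is nonempty. The inverse limit of these sets is nonempty, and any element of it is an isomorphism $\tau\colon\Omega_2\to\Omega_1$ as required. By Lemma \ref{real}, the non-complex primes in $S_i$ are exactly the primes ramified in $\Omega_i/K_i$, so $\tau$ matches them.

\emph{Uniqueness.} Two such isomorphisms differ by an automorphism $\alpha$ of $\Omega_1$ that commutes with $\Gal(\Omega_1/K_1)$. It preserves every intermediate field of $\Omega_1/K_1$, and it permutes the ramified primes. For finite $v\in S_1(\Omega_1)$ we have $D_{\alpha v}=\alpha D_v\alpha^{-1}=D_v$, so $\alpha v=v$ by Corollary \ref{disj}. By \eqref{rigid}, $\alpha$ is trivial on each of the fields $E_1$ constructed above. Their union is $\Omega_1$, so $\alpha=1$. \qed

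\end{document}
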